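\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,tikz}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\title{\bf Optimal Attention Management:\\ A Proof by Two Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Lipnowski, Mathevet, and Wei determine how a benevolent principal should inform an inattentive agent when payoffs are quadratic and there are three states. As attention becomes more expensive, she reveals the state, then downplays it, then exaggerates it, and finally says nothing. We derive this result from two elementary bounds on the second moment of the agent's action. The bounds apply to policies with arbitrary support, so no existence theorem or reduction in the number of messages is needed. Their equality cases identify every optimum and correct a supplementary claim about uniqueness.
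\end{abstract}

\section{Introduction}

An adviser can decide what evidence to offer, but her listener decides how much of it to absorb. When absorbing evidence takes effort, offering less may lead to better decisions. \citet{LMW20} show that this possibility arises once there are three states. \citet[``LMW'' hereafter]{LMW22} then find the best disclosure policy in a three-state quadratic model, for every full-support prior and every cost of attention. This paper gives a short, self-contained proof of that result, their Proposition~2.\footnote{References to LMW follow the version at arXiv:2006.07729.}

The original proof narrows down the shape of an optimum. It imports the existence of an optimal policy with at most three messages and uses a sequence of perturbations to reach a two-parameter family. It then computes message probabilities and payoffs on that family and optimizes one parameter at a time. Further imported results handle optima with more messages.

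We bound the principal's payoff directly. Incentive compatibility says that the posterior probability of the middle state is a Lipschitz function of the agent's action (Proposition~\ref{prop:IC}). Two inequalities follow, each from one identity whose terms are nonnegative. One inequality is tight at high intermediate costs and the other at low intermediate costs. Setting the terms to zero gives all optimal policies (Proposition~\ref{prop:opt}).

\bigskip
\noindent\textbf{Related Literature.}
The model joins Bayesian persuasion \citep{KG11} with rational inattention \citep{Sims03}. The coordinates, cost thresholds, and five disclosure regimes below are all due to LMW, whose proof is the only earlier one we know. Our contribution is the pair of bounds and the analysis of their equality cases.

We claim no novelty for Proposition~\ref{prop:IC}. LMW prove it for affinely independent supports. Moreover, the agent's problem is a backward martingale transport problem of the kind studied by \citet{KX22} and \citet{KS24}. For nondegenerate quadratic forms, the proposition follows from the latter paper's duality theorem, whose proof also uses the pooling deviation we employ. We give a direct argument.

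Two other ideas have precedents. Our first bound uses only the agent's preference for full attention over none; \citet{HZ22} use a relaxation of this kind in a dynamic model. Our second multiplies the action's distances from its two extreme values, as in the proof of the variance bound of \citet{BD00}. No result from these papers is assumed below.

\section{The Model}

A state $\theta$ is drawn from a finite set $\Theta\subset\mathbb R$ according to a full-support prior $\mu$. An agent takes an action $a$ in the convex hull of $\Theta$, which yields $-(a-\theta)^2$ to him and to a principal. At belief $\nu\in\Delta\Theta$ he therefore chooses $a(\nu):=\sum_\theta\theta\nu_\theta$. He alone pays an attention cost, scaled by $\kappa>0$. The two parties' utilities at $\nu$ are
\[
U_P(\nu)=a(\nu)^2-\sum_\theta\theta^2\nu_\theta,
\qquad
U_A(\nu)=U_P(\nu)-\kappa\|\nu-\mu\|^2,
\]
where the norm is Euclidean.

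A \textbf{policy} is a Borel probability measure on $\Delta\Theta$ with mean $\mu$. A policy $q$ is a \textbf{garbling} of $p$ if $p=\int k(\cdot\mid\eta)\dd q(\eta)$ for some probability kernel $k$ such that each $k(\cdot\mid\eta)$ has mean $\eta$. The principal offers a policy $p$. The agent selects a garbling $q$ of $p$ that maximizes $\int U_A\dd q$, breaking ties in her favor. An \textbf{optimal attention outcome} maximizes $\int U_P\dd q$ among all $q$ that are best responses to some offer.

\section{Simplifying the Problem}

\subsection{The Principal's Objective}

A policy is \textbf{incentive compatible (IC)} if it is a best response to itself. Every best response is IC, because a garbling of a garbling of $p$ is a garbling of $p$. Conversely, the principal can obtain any IC policy by offering it.

Write $\E$ and $\V$ for the mean and variance under the policy being considered, and let $a_\mu:=a(\mu)$. Every policy has $\E a=a_\mu$ and gives the principal $\E[a^2]-\sum_\theta\theta^2\mu_\theta$. Thus \emph{the optimal attention outcomes are the IC policies that maximize $\E[a^2]$, or equivalently $\V a$.}

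\subsection{The Agent's Incentives}

With quadratic utility, the agent's loss from pooling a collection of beliefs is an average over pairs drawn from it. Incentives can therefore be checked pair by pair. All proofs are in the Appendix.

\begin{proposition}\label{prop:IC}
A policy $p$ is IC if and only if
\begin{equation}\label{eq:pair}
|a(\nu)-a(\nu')|\ge\sqrt\kappa\,\|\nu-\nu'\|
\qquad\text{for all }\nu,\nu'\in\supp p.
\end{equation}
If the support is finite and listed in order of action, it suffices to check consecutive pairs.
\end{proposition}

\section{Optimal Disclosure: Three States}

Let $\Theta=\{-1,0,1\}$. Identify a belief with the pair $(a,z)$, where $z:=\nu_0$, so that $\nu_{\pm1}=(1-z\pm a)/2$. Beliefs fill the triangle $0\le z\le1-|a|$, and the prior $(a_\mu,\mu_0)$ lies in its interior. Call the left edge $L$ (where $z=1+a$) and the right edge $R$ (where $z=1-a$). The \textbf{reflection} $a\mapsto-a$ exchanges states $1$ and $-1$, so we may assume throughout that $a_\mu\ge0$.

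For two beliefs that differ by $(\Delta a,\Delta z)$,
\begin{equation}\label{eq:Q3}
(\Delta a)^2-\kappa\|\nu-\nu'\|^2
=\tfrac{2-\kappa}{2}(\Delta a)^2-\tfrac{3\kappa}{2}(\Delta z)^2.
\end{equation}
When $\kappa\le2$, a policy is thus IC exactly when every pair of supported beliefs satisfies
\begin{equation}\label{eq:lip}
|\Delta z|\le s|\Delta a|,
\qquad\text{where } s:=\sqrt{\frac{2-\kappa}{3\kappa}}.
\end{equation}
Put $t:=\mu_0/(1-a_\mu)\in(0,1)$. As $\kappa$ rises, $s$ falls through the values $1$, $\frac{1+t}2$, $t$, and $0$ at LMW's four thresholds
\[
\kappa_1=\frac12,\qquad
\kappa_2=\frac{2}{1+\frac34(1+t)^2},\qquad
\kappa_3=\frac{2}{1+3t^2},\qquad
\kappa_4=2.
\]

The principal \textbf{downplays} if she always reports $0$ in state $0$, and reports either the truth or $0$ in the other states. These are the policies supported on $(-1,0)$, $(1,0)$, and one further belief. For $t<s\le1$, let $p^D$ be the one that assigns
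\[
\text{probability }\frac{\mu_0}{s}\text{ to }(0,s),
\qquad
\text{probability }\frac12\Big(1-\frac{\mu_0}{s}\pm a_\mu\Big)>0\text{ to }(\pm1,0).
\]
It is IC, and \eqref{eq:lip} binds for both consecutive pairs.

The principal \textbf{exaggerates} if she reports the truth in states $\pm1$, while in state $0$ she reports $-1$ with some probability $\pi$ and $1$ otherwise. The resulting policies $p^E_\pi$ are exactly those with two beliefs, one on $L$ and one on $R$. They correspond to the chords from $L$ to $R$ through the prior, whose \textbf{slopes} fill the interval $[-t,\ \mu_0/(1+a_\mu)]$. Exaggeration is \textbf{separating} if $\pi\in\{0,1\}$. In particular, $p^E_1$ is the chord through $(1,0)$, which has slope $-t$.

\begin{proposition}\label{prop:opt}
The optimal attention outcomes are exactly the following, together with their reflections if $a_\mu=0$:
\begin{enumerate}
\item full revelation, if $\kappa\in(0,\kappa_1]$;
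\item the downplaying policy $p^D$, if $\kappa\in(\kappa_1,\kappa_2)$;
\item the separating exaggeration $p^E_1$, if $\kappa\in(\kappa_2,\kappa_3]$;
\item the exaggerations for which \eqref{eq:lip} binds, of which there is at least one, if $\kappa\in(\kappa_3,\kappa_4]$;
\item no information, if $\kappa>\kappa_4$.
\end{enumerate}
At $\kappa=\kappa_2$, they form a one-parameter continuum with endpoints $p^D$ and $p^E_1$, again together with its reflection if $a_\mu=0$.
\end{proposition}

This contains LMW's Proposition~2, including its assertion that every optimum has the stated form for generic $\kappa$. Figure~\ref{fig} shows the continuum at $\kappa_2$. Its intermediate members combine the two distortions within three messages.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.9]
\foreach \x in {0,2.5,5}{
 \draw[gray] (\x-1,0)--(\x+1,0)--(\x,1)--cycle;
 \fill (\x+0.2,0.4) circle (0.02) node[above] {\small$\mu$};
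}
\draw[thick,red] (-1,0)--(0,0.75)--(1,0)--cycle;
\node at (0,-0.2) {\small Downplaying};
\begin{scope}[shift={(2.5,0)}]
\draw[thick,red] (-0.667,0.333)--(-0.056,0.792)--(1,0)--cycle;
\node at (0,-0.2) {\small An intermediate policy};
\end{scope}
\begin{scope}[shift={(5,0)}]
\draw[thick,red] (-0.333,0.667)--(1,0);
\node at (0,-0.2) {\small Separating exaggeration};
\end{scope}
\end{tikzpicture}
\caption{Three optima at $\kappa=\kappa_2$}\label{fig}
\end{figure}

In a footnote, LMW also state that the optimum is unique whenever $\kappa\ne\kappa_2$, up to reflection for a symmetric prior. That claim needs one exception. In part~4, slope $-s$ is always available, and slope $+s$ gives a second optimum exactly when $0<s\le\mu_0/(1+a_\mu)$, even if the prior is asymmetric.\footnote{Take $(\mu_{-1},\mu_0,\mu_1)=(\frac16,\frac12,\frac13)$ and $\kappa=\frac32$, so that $s=\frac13<t=\frac35$. One optimum puts equal weights on $(-\frac13,\frac23)$ and $(\frac23,\frac13)$. Another puts weight $\frac15$ on $(-\frac56,\frac16)$ and $\frac45$ on $(\frac5{12},\frac7{12})$. Both have $\V a=\frac14$.} In all other cases, Proposition~\ref{prop:opt} confirms the claim.

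The proof shows that, for $0\le s<1$, every IC policy satisfies
\[
\V a\le\frac{(1-\mu_0)^2-a_\mu^2}{1-s^2}
\qquad\text{and}\qquad
\E[a^2]\le1-\frac{\mu_0}{\max\{s,\frac{1+t}2\}}.
\]
The first bound holds because $|a|$ is at most $1-z$, while incentives limit the variance of $z$. For the second, incentives place all supported beliefs below a line rising from the leftmost belief and below a line falling to the rightmost one. We average these two restrictions. The switch from downplaying to exaggeration occurs where the two arguments of the maximum coincide.

\section{Conclusion}

The three-state attention management problem can be solved by bounding the principal's payoff over all IC policies at once. Existence, the small number of messages, and the extent of uniqueness then follow from the cases of equality.

\begin{thebibliography}{9}

\bibitem[Bhatia and Davis(2000)]{BD00}
Bhatia, Rajendra and Chandler Davis. 2000. ``A Better Bound on the Variance.'' \emph{American Mathematical Monthly} 107 (4):353--357.

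\bibitem[H\'ebert and Zhong(2022)]{HZ22}
H\'ebert, Benjamin and Weijie Zhong. 2022. ``Engagement Maximization.'' arXiv:2207.00685.

\bibitem[Kamenica and Gentzkow(2011)]{KG11}
Kamenica, Emir and Matthew Gentzkow. 2011. ``Bayesian Persuasion.'' \emph{American Economic Review} 101 (6):2590--2615.

\bibitem[Kramkov and S\^{\i}rbu(2024)]{KS24}
Kramkov, Dmitry and Mihai S\^{\i}rbu. 2024. ``Backward Martingale Transport and Fitzpatrick Functions in Pseudo-Euclidean Spaces.'' \emph{Annals of Applied Probability} 34 (1B):1571--1599.

\bibitem[Kramkov and Xu(2022)]{KX22}
Kramkov, Dmitry and Yan Xu. 2022. ``An Optimal Transport Problem with Backward Martingale Constraints Motivated by Insider Trading.'' \emph{Annals of Applied Probability} 32 (1):294--326.

\bibitem[Lipnowski, Mathevet, and Wei(2020)]{LMW20}
Lipnowski, Elliot, Laurent Mathevet, and Dong Wei. 2020. ``Attention Management.'' \emph{American Economic Review: Insights} 2 (1):17--32.

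\bibitem[Lipnowski, Mathevet, and Wei(2022)]{LMW22}
Lipnowski, Elliot, Laurent Mathevet, and Dong Wei. 2022. ``Optimal Attention Management: A Tractable Framework.'' \emph{Games and Economic Behavior} 133:170--180.

\bibitem[Sims(2003)]{Sims03}
Sims, Christopher. 2003. ``Implications of Rational Inattention.'' \emph{Journal of Monetary Economics} 50 (3):665--690.

\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Proof of Proposition \ref{prop:IC}}

Let $Q(x):=(\sum_\theta\theta x_\theta)^2-\kappa\|x\|^2$, so that \eqref{eq:pair} reads $Q(\nu-\nu')\ge0$. Since $Q$ is a quadratic form and $U_A-Q$ is affine, any distribution $\rho$ of beliefs with mean $\eta$ satisfies
\begin{equation}\label{eq:pool}
\int U_A\dd\rho-U_A(\eta)=\frac12\iint Q(\nu-\nu')\dd\rho(\nu)\dd\rho(\nu').
\end{equation}

Suppose \eqref{eq:pair} holds, and let $q$ be a garbling of $p$ with kernel $k$. For $q$-almost every $\eta$, the measure $\rho=k(\cdot\mid\eta)$ is concentrated on $\supp p$, so \eqref{eq:pool} is nonnegative. Integrating over $\eta$ gives $\int U_A\dd p\ge\int U_A\dd q$.

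Suppose instead that $Q(\nu-\nu')<0$ for some $\nu,\nu'\in\supp p$. Let $\rho:=\frac12p(\cdot\mid B)+\frac12p(\cdot\mid B')$, where $B$ and $B'$ are balls centered at these beliefs. As the balls shrink, \eqref{eq:pool} tends to $\frac14Q(\nu-\nu')$, so we can fix balls for which it is negative. With $\varepsilon:=\min\{p(B),p(B')\}>0$, we have $\varepsilon\rho\le p$. Pooling the mass $\varepsilon\rho$ at its mean $\eta$ gives the garbling $p-\varepsilon\rho+\varepsilon\delta_\eta$, which the agent strictly prefers to $p$.

Finally, differences in action add up along an ordered finite support. The inequalities for consecutive pairs therefore imply the others by the triangle inequality. \qed

\subsection{Proof of Proposition \ref{prop:opt}}

In both lemmas, $0\le s<1$ and $p$ is any IC policy. For the equality cases, recall that a continuous function that is nonnegative on $\supp p$ has mean zero only if it vanishes on $\supp p$.

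\begin{lemma}\label{lem:one}
We have $(1-s^2)\V a\le(1-\mu_0)^2-a_\mu^2$, with equality if and only if $p$ is an exaggeration with slope $s$ or $-s$.
\end{lemma}

\begin{proof}
Since $\E a=a_\mu$ and $\E z=\mu_0$,
\[
(1-\mu_0)^2-a_\mu^2-(1-s^2)\V a
=\E\big[(1-z)^2-a^2\big]+\big(s^2\V a-\V z\big).
\]
The first term on the right is nonnegative because $|a|\le1-z$. The second equals $\frac12\E[s^2(\Delta a)^2-(\Delta z)^2]$ for two independent draws from $p$, so it is nonnegative by \eqref{eq:lip}.

The first term vanishes exactly when $\supp p\subseteq L\cup R$. As $s<1$, each edge holds at most one supported belief. Since the prior is interior, this inclusion means that $p$ is an exaggeration. The second term then vanishes exactly when its slope is $\pm s$.
\end{proof}

For the second bound, define
\[
\sigma:=\max\Big\{s,\frac{1+t}2\Big\}\in\Big(\frac12,1\Big),\qquad
\ell:=\min_{\supp p}(1+a),\qquad
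r:=\min_{\supp p}(1-a).
\]
The leftmost supported belief has action $\ell-1$, so its height is at most $\ell$. Likewise, the rightmost has action $1-r$ and height at most $r$. Comparing any supported $(a,z)$ with these two beliefs, \eqref{eq:lip} gives
\begin{equation}\label{eq:tent}
z\le\ell+s(1+a-\ell),\qquad z\le r+s(1-a-r).
\end{equation}
Let $T_\ell$ consist of $(\ell-1,\ell)$, $(1,0)$, and the \textbf{apex} at which the lines $z=\ell+\sigma(1+a-\ell)$ and $z=\sigma(1-a)$ meet.

\begin{lemma}\label{lem:two}
We have $\E[a^2]\le1-\mu_0/\sigma$. Equality holds if and only if $p$ (or its reflection, when $a_\mu=0$) satisfies
\begin{equation}\label{eq:tight}
r=0,\qquad \ell(2\sigma-1-t)=0,\qquad \supp p\subseteq T_\ell.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:tent} and $\sigma\ge s$, all four factors in
\[
W:=(1-a-r)\big[\ell+\sigma(1+a-\ell)-z\big]+(1+a-\ell)\big[r+\sigma(1-a-r)-z\big]
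\]
are nonnegative on $\supp p$. Expanding,
\begin{align*}
2\sigma(1-a^2)-2z
={}&W+\ell\big[(2\sigma-1)(1-a)-z\big]\\
&+r\big[(2\sigma-1)(1+a)-z\big]+2(1-\sigma)\ell r.
\end{align*}
Take expectations and use $\mu_0=t(1-a_\mu)$ on the right:
\begin{align*}
2\sigma\E[1-a^2]-2\mu_0
={}&\E W+(\ell+r)(2\sigma-1-t)(1-a_\mu)\\
&+2r(2\sigma-1)a_\mu+2(1-\sigma)\ell r.
\end{align*}
Each of these four terms is nonnegative, which proves the bound.

The last two terms both vanish exactly when $r=0$ or $a_\mu=\ell=0$. Reflecting in the latter case, take $r=0$. The second term then vanishes exactly when $\ell(2\sigma-1-t)=0$. Finally, as $\ell\le1+a_\mu<2$, the condition $W=0$ at a supported belief says that $z=\ell$ if $a=\ell-1$, that $z=0$ if $a=1$, and that both brackets in $W$ vanish otherwise. Thus $\E W=0$ exactly when $\supp p\subseteq T_\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:opt}]
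If $\kappa\le\kappa_1$, then $s\ge1$ and full revelation is IC. It is the only policy with zero material loss. If $\kappa>\kappa_4$, then \eqref{eq:Q3} is negative for any two distinct beliefs, so only the uninformative policy is IC. This proves parts 1 and 5.

In each remaining case, we show that one of the two bounds is attained. The optima are then exactly the IC policies that attain it.

\medskip\noindent\emph{Part 2: $\frac{1+t}2<s<1$.} Here $\sigma=s$, and \eqref{eq:tight} says that $\ell=r=0$ and $\supp p\subseteq\{(-1,0),(0,s),(1,0)\}$. The only such policy is $p^D$, which is IC.

\medskip\noindent\emph{Part 3: $t\le s<\frac{1+t}2$.} Here $2\sigma-1-t=0$ and $\sigma>s$. By \eqref{eq:tent}, no supported belief other than $(\ell-1,\ell)$ can lie on the line $z=\ell+\sigma(1+a-\ell)$. So \eqref{eq:tight} says that the support consists of $(1,0)$ and one point of $L$. That policy is $p^E_1$, which is IC because $t\le s$.

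\medskip\noindent\emph{Part 4: $0\le s<t$.} An exaggeration with slope $-s$ exists, and every exaggeration with slope $\pm s$ is IC. Apply Lemma~\ref{lem:one}.

\medskip\noindent\emph{The threshold $\kappa_2$: $s=\sigma=\frac{1+t}2$.} Now \eqref{eq:tight} requires only $r=0$ and $\supp p\subseteq T_\ell$. The segment from $(\ell-1,\ell)$ to $(1,0)$ has slope $-b$, where $b:=\ell/(2-\ell)$. An IC policy satisfying \eqref{eq:tight} has both of these points in its support, so $b\le s$. Hence $z\ge b(1-a)$ on its support, and taking expectations gives $b\le t$.

Conversely, fix any $b\in[0,t]$ and set $\ell=2b/(1+b)$. As $b<s$, the set $T_\ell$ spans a triangle with a base of slope $-b$ and upper sides of slopes $\pm s$. The prior lies weakly above the base and strictly below the other two sides, since
\[
b(1-a_\mu)\le\mu_0<s(1-a_\mu)\le\ell+s(1+a_\mu-\ell).
\]
Thus $T_\ell$ carries exactly one policy, and that policy gives positive probability to both ends of the base. It is IC and satisfies \eqref{eq:tight}. Distinct values of $b$ give distinct policies, running from $p^D$ at $b=0$ to $p^E_1$ at $b=t$.
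\end{proof}

\end{document}
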